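# Chaotic lensing and nested shadows for Weyl-coupled photons in a Kerr black hole spacetime

Claude

*Autonomous unpublished manuscript*

## Abstract

We study photons coupled to the Weyl tensor in a Kerr spacetime, without restricting them to the equatorial plane and without expanding in the coupling or the spin. For every nonzero subextremal spin, we prove that the faster polarization moves chaotically when the coupling is sufficiently close to either of its critical values. The prograde circular photon orbit is then more unstable vertically than radially. Trapped rays visit the two hemispheres in any prescribed order, and no analytic analogue of the Carter constant exists. For a distant equatorial observer, certain lines on the sky meet the shadow in uncountably many components. We give an explicit sufficient inequality for this behavior. We also prove, for every admissible nonzero coupling and every inclination, that the Kerr shadow lies strictly between the shadows of the two polarizations.

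## I. Introduction

Strong gravitational lensing is governed by the rays trapped around a black hole. In the Kerr spacetime these rays are integrable, thanks to the Carter constant [1], and the circular ones control the logarithmic divergence of the equatorial deflection angle [2]. Chaotic lensing and fractal shadows have been found when the geometry is changed by a companion, by hair or by a deformation [3–5]. One may ask whether they can also arise in the exact Kerr geometry from a change in the photon dynamics.

A coupling between the photon and the curvature is such a change. It appears in the one-loop effective action of Drummond and Hathrell [6], and its local effects in the Kerr spacetime were examined in [7]. With an arbitrary coupling constant, the Weyl term has been applied to lensing by nonrotating black holes [8, 9].

Chen, Wang, Huang, Jing and Wang [10] treated the rotating case. They solved the light-cone condition on the equatorial plane, found two critical values of the coupling, and computed the strong lensing observables numerically. Kanai [11] recently studied the same equatorial metrics analytically for small coupling. Off that plane, Chen and Jing [12] traced rays with the dispersion determinant truncated at first order in the coupling, and detected no chaos or fractal structure. Balakin and Zayats [13] showed that at each point of a type D spacetime the exact dispersion relation splits into two cones. To our knowledge, the global motion on these cones in the Kerr spacetime has not been determined at finite coupling.

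Here we show that this motion is chaotic near both critical couplings, for every nonzero subextremal spin. The mechanism, two homoclinic loops that leave a saddle in the same direction, is due to Turaev and Shilnikov [14]. We construct the loops by the variational method of Seifert, Bolotin and Kozlov [15] (see also [16]) and obtain the symbolic dynamics by stretching paths, as in [17].

In Sec. II we derive the exact ray equations and the estimates needed later. In Sec. III we analyze the stability of the circular orbit. Sec. IV proves the existence of chaos, and Sec. V treats the shadow. Sec. VI is a summary.

## II. Equation of motion for Weyl-coupled photons off the equatorial plane

As in [10], we take a test field obeying

$$\nabla_\mu\left(F^{\mu\nu}-4\alpha C^{\mu\nu\rho\sigma}F_{\rho\sigma}\right)=0 \tag{1}$$

in the geometric optics limit. The background is a Kerr black hole with $0<a<M$, $\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)$ and $\rho^2=r^2+a^2\cos^2\theta$. Our sign convention is $C_{\hat0\hat1\hat0\hat1}=2M/r^3$ at $a=0$; the opposite one reverses the sign of $\alpha$.

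For a photon of unit energy and angular momentum $L=a+b$, put

$$P=r^2-ab,\qquad T=\frac{b+a\cos^2\theta}{\sin\theta},\qquad K=p_\theta^2+T^2 .$$

In Carter's orthonormal frame, the frequency and the radial and transverse wave numbers are $\omega=P/(\rho\sqrt\Delta)$, $k_1=\sqrt\Delta\,p_r/\rho$ and $q=\sqrt K/\rho$. The Weyl tensor is diagonal in this frame, so Eq. (1) describes a medium with

$$\mathbf D+i\mathbf H={\rm diag}(1+2w,\,1-w,\,1-w)(\mathbf E+i\mathbf B),\qquad w=\frac{8\alpha M}{(r-ia\cos\theta)^3}. \tag{2}$$

The sign of ${\rm Im}\,w$ depends on the orientation and will drop out.

Adding an imaginary multiple of the identity to this matrix does not affect the equations $\mathbf k\times\mathbf E=\omega\mathbf B$ and $\mathbf k\times\mathbf H=-\omega\mathbf D$. We may therefore replace its entries by $1+2\,{\rm Re}\,w+3i\,{\rm Im}\,w$ and, twice, $1-{\rm Re}\,w$. Eliminating the transverse fields, with $\mathcal U=\omega^2-k_1^2$, gives

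$$\mathcal U D_1=(1-{\rm Re}\,w)\,q^2E_1,\qquad q^2H_1=(1-{\rm Re}\,w)\,\mathcal U B_1 .$$

The determinant vanishes when

$$g({\rm Re}\,w)\,(\mathcal U-q^2)^2=9|w|^2\,\mathcal Uq^2,\qquad g(\xi)=(1+2\xi)(1-\xi). \tag{3}$$

This is the type D dispersion relation of [13]. Its right side is of second order in $\alpha$, so a first-order truncation of the determinant loses the splitting of the cones. For $g>0$ the roots are $\mathcal U=e^{\pm\chi}q^2$, where

$$\cosh\chi=1+\frac{9|w|^2}{2g({\rm Re}\,w)},\qquad \chi>0 . \tag{4}$$

We call the upper sign *fast* and the lower sign *slow*.

Define

$$\kappa=\frac{8\alpha M}{r^3},\qquad \zeta=\frac{a^2\cos^2\theta}{r^2}<1,\qquad c=\frac1{1+\zeta}>\frac12 .$$

Then $|w|^2=\kappa^2c^3$ and ${\rm Re}\,w=\kappa c^2(4c-3)$, with $-\frac14<c^2(4c-3)\le1$. Hence $g>0$ everywhere on and outside the horizon exactly when

$$\alpha_{c2}=-\frac{r_+^3}{16M}<\alpha<\frac{r_+^3}{8M}=\alpha_{c1}. \tag{5}$$

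These are the critical values of [10]. We assume (5) and $\alpha\ne0$ throughout, so $-\frac12<\kappa<1$.

With $dx=dr/\Delta$, the rays are the zero-energy orbits of

$$\mathcal H=\tfrac12\left(p_x^2+Fp_\theta^2+V\right),\qquad F=\Delta e^{\pm\chi},\qquad V=FT^2-P^2 . \tag{6}$$

A dot will denote the derivative with respect to the Hamiltonian parameter $\tau$, and a subscript $0$ on a function will denote its equatorial value. Thus $\chi_0=|\ln[(1+2\kappa)/(1-\kappa)]|$. In the terminology of [10], the fast ray is PPM for $\alpha>0$ and PPL for $\alpha<0$. For $a\neq0$, the equatorial limit of (6) differs from the metrics printed in [10]. One cause is the Weyl coefficient $\mathcal F$ used there, which was amended in [12].

On $\mathcal H=0$ the radial equation reads

$$\ddot x=\tfrac12P^2\,\partial_x\ln G+\tfrac12\dot x^2\,\partial_x\ln F,\qquad G=P^2/F. \tag{7}$$

Suppose $\partial_rG>0$ for all $r\ge R$ and all $\theta$, as is true for large $R$. In that region a ray can neither reach a maximum of $r$ nor tend to a finite radius. A ray that is outgoing there escapes, so escape is an open condition on the initial data.

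*Radial dependence of $\chi$.* Write $\sinh(\chi/2)=3/(2\sqrt n)$, where

$$n=\frac{g({\rm Re}\,w)}{|w|^2}=\frac{(1+\zeta)^3}{\kappa^2}+\frac{1-3\zeta}{\kappa}-2\psi,\qquad \psi=\frac{(1-3\zeta)^2}{(1+\zeta)^3}. \tag{8}$$

Since $\zeta(1-3\zeta)\le\frac1{12}$,

$$r\partial_rn=\frac{6(1+\zeta)^2}{\kappa^2}+\frac{3(1-\zeta)}{\kappa}-\frac{12\zeta(1-3\zeta)(3-\zeta)}{(1+\zeta)^4}\ge\frac6{\kappa^2}-\frac3{|\kappa|}-3>0 .$$

Thus $\chi_r<0$.

For the opposite bound, note that (4) is the hyperbolic distance between $1+2w$ and $1-w$ in the right half-plane. The triangle inequality gives

$$r|\chi_r|\le r|w_r|\left(\frac2{1+2\,{\rm Re}\,w}+\frac1{1-{\rm Re}\,w}\right)=\frac{9|\kappa|c^2}{g({\rm Re}\,w)} .$$

For $\frac12\le c\le1$ we have

$$\begin{aligned}g({\rm Re}\,w)-c^2g(\kappa)&=(1-c)\left[1+c-4\kappa c^2+2\kappa^2c^2(4c+1)(4c^2-3c+1)\right]\\&\ge(1-c)\left[1+c+c^2(3\kappa^2-4\kappa)\right]\ge\tfrac23(1-c).\end{aligned}$$

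Together with $g\le\frac98$, this proves

$$0<-r\chi_r\le\frac{1+c}2\,Y,\qquad Y=-r\chi_0'=\frac{9|\kappa|}{g(\kappa)} . \tag{9}$$

So $|\chi_r|$ is largest on the equator. With $z=\cos^2\theta$, Eq. (9) also gives $\chi_{rz}>0$ at $z=0$.

*Angular dependence of $\chi$.* We next show that, at fixed $r$,

$$-\chi_\zeta\ge\frac1{1-\zeta}\quad\Longrightarrow\quad\chi_{\zeta\zeta}\ge\tfrac12\chi_\zeta^2 . \tag{10}$$

From $d\chi/dn=-3/(n\sqrt{4n+9})$ we get

$$\chi_{\zeta\zeta}-\tfrac12\chi_\zeta^2=\left|\frac{d\chi}{dn}\right|\left(\Gamma\frac{n_\zeta^2}n-n_{\zeta\zeta}\right),\qquad \Gamma=\frac{6n+9}{4n+9}-\frac3{2\sqrt{4n+9}}\ge\frac12 .$$

The hypothesis of (10) gives $n_\zeta^2\ge n^2(4n+9)/[9(1-\zeta)^2]$. It therefore suffices to prove $18(1-\zeta)^2n_{\zeta\zeta}\le n(4n+9)$.

Let $\mathcal X=(1+\zeta)^3/\kappa^2$. The middle term of (8) is $\pm\sqrt{\mathcal X\psi}\ge-\mathcal X/4-\psi$, so $n\ge\frac34\mathcal X-3\psi$. Also

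$$n_{\zeta\zeta}=\frac{6\mathcal X}{(1+\zeta)^2}-\frac{12(11-18\zeta+3\zeta^2)}{(1+\zeta)^5}.$$

Inserting $\mathcal X\le\frac43n+4\psi$ and setting $\nu=(1-\zeta)/(1+\zeta)$, we are left to check

$$4n^2+(9-144\nu^2)\,n+324\nu^2(4\nu-1)(1+\nu)\ge0 .$$

For $\nu\ge\frac14$, the discriminant is

$$81(4\nu-1)\left[(16\nu^2-1)(4\nu+1)-64\nu^2(1+\nu)\right]\le0 .$$

For $\nu<\frac14$, the linear term is positive and the constant term is at least $-\frac{15}4$, because $\nu^2(1-4\nu)\le\frac1{108}$. In this case $\zeta>\frac35$ and $\psi\le\frac12$, so $n\ge\frac34(\frac85)^3-\frac32>1$. This proves (10).

## III. Effects of Weyl corrections on the stability of the circular photon orbit

In this section and the next we consider fast prograde rays, with $b>0$. Circular equatorial orbits are the critical points of

$$U(r)=\frac{a+\sqrt{F_0}}{r^2},\qquad b=\frac1U .$$

This function rises from $a/r_+^2$ at the horizon and vanishes at infinity, so it has an interior maximum $r_*$. For $b_*=1/U(r_*)$ we have $P>0$ on $r\ge r_+$.

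Choose units with $r_+=1$, so that $r_-=a^2$. Let $s\in(0,1)$ be $\alpha/\alpha_{c1}$ or $\alpha/\alpha_{c2}$, according to the sign of $\alpha$. Then

$$F_0=(r-r_-)\,j,\qquad j=(r-1)\left(1+\frac\mu{r^3-s}\right),$$

with $\mu=3s$ for $\alpha>0$ and $\mu=3s/2$ for $\alpha<0$. Put

$$Y_\pm=\frac r{r-r_\pm},\qquad J=\frac{rj'}j=Y_+-Y,\qquad Z=\frac{rF_0'}{F_0}=Y_-+J .$$

At a critical point of $G_0$ with $P>0$ we have $Z=4r^2/P>4$, and

$$\Theta\equiv r^2(\ln G_0)''=2Z-\tfrac12Z^2-rZ'=Z+\tfrac12(Y_--J)^2-\frac{r^2j''}j . \tag{11}$$

Using $Y<9/(r^3-1)$ and $s<1$, we find

$$\frac{r^2j''}j=2Y\left(\frac{3r^3}{r^3-s}-1-Y_+\right)<\frac{18}{r^3-1}\cdot\frac{r^2-1}{r^2+r+1}\le4 .$$

Hence $\Theta>0$. It follows that $r_*$ is the only critical point of $U$. At $b=b_*$, it is a nondegenerate minimum of $G_0$ and the only point where $G_0$ takes its least value $b_*^2$. At this radius $Z=4+4a/\sqrt{F_0}$.

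The circular orbit is an equilibrium $O$ of (6). Linearizing gives radial and vertical exponents

$$\lambda_r^2=\frac{P^2\Delta^2\Theta}{2r^2},\qquad\lambda_\theta^2=P^2F_0\,\Omega, \tag{12}$$

where $\Omega=-\partial_z\ln(FT^2)$ at $z=0$. On the equator $n=g/\kappa^2$ and $n_\zeta=3(1-\kappa+6\kappa^2)/\kappa^2$, so

$$\Omega=\frac{a^2}{r^2}\,Y\,\frac{1-\kappa+6\kappa^2}{2+\kappa}-1-\frac{2a}b . \tag{13}$$

The first term needs both rotation and coupling. When it dominates, the orbit is unstable to leaving the equatorial plane.

Since $Z>4$ and $Y'<0$, Eq. (11) gives $\Theta<Y_+^2+Y_-^2\le2Y_+^2$. Thus $\lambda_r^2<P^2(r-r_-)^2$, and $\lambda_\theta>\lambda_r$ whenever

$$F_0\,\Omega\ge(r-r_-)^2\quad\text{at }r=r_* . \tag{14}$$

We now fix the spin and let $s\to1$. Since $Z>4$ forces $r_*<2$, we may pass to a subsequence on which $r_*$ converges. For $r>1$, the function $j$ increases to

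$$j_c=\frac{r^3+\mu_c-1}{r^2+r+1},\qquad \mu_c=3\ \text{ or }\ \tfrac32,\qquad \tfrac12\le j_c\le r .$$

Suppose first that $r_*\to1$. Comparing $U(r_*)$ with $U$ at fixed radii near $1$ gives $\liminf F_0(r_*)\ge(1-a^2)j_c(1)>0$. Meanwhile $1/b_*$ stays bounded and $Y\to\infty$, so (14) holds eventually.

Suppose instead that $r_*\to r>1$. In the limit, $J=rj_c'/j_c<2$. With $\xi=1/Y_-$ we have $F_0\le r^2\xi$ and $a/r\ge1-\xi$. The relation $Z=4+4a/\sqrt{F_0}$ then gives

$$1-2\xi>4(1-\xi)\sqrt\xi,$$

which forces $\xi<\frac1{16}$. Consequently $r<\frac{16}{15}$, $a/r>\frac{15}{16}$, $Y=Y_+-J>14$ and $2a/b<\frac52$. Also $\kappa>0.8$ or $\kappa<-0.4$, so $1-\kappa+6\kappa^2>2+\kappa$. Therefore $\Omega>8$, and $F_0\Omega>4(r-r_-)>(r-r_-)^2$. Again (14) holds eventually. We have shown:

**Result 1.** *For every $0<a<M$, inequality (14), and hence $\lambda_\theta>\lambda_r$, holds for all admissible $\alpha$ sufficiently close to $\alpha_{c1}$ or to $\alpha_{c2}$.*

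The coupling need not be extremely close to critical. In another unit of length, take $a=3$, $r^2=232/9$, $\Delta=1$ and $\kappa=8/11$. Then $F_0=9$, $Y=88/9$ and $Z=8=4+4a/\sqrt{F_0}$, so $r=r_*$. Equation (13) gives $\Omega=278/145$, and (14) reads approximately $17.3>10.2$. These values correspond to $a\approx0.90M$ and $\alpha\approx0.88\,\alpha_{c1}$.

## IV. Effects of Weyl corrections on trapped rays

Assume $\lambda_\theta>\lambda_r$. We first set $b=b_*$ and construct two loops homoclinic to $O$. We then increase $b$ slightly. The stable and unstable manifolds of $O$ are denoted by $W^s$ and $W^u$.

*The accessible region.* The potential $V$ has the sign of $\Phi=\ln(FT^2/P^2)$, and

$$\Phi_z=\chi_z+A_1+A_2,\qquad A_1=\frac{2a}{b+az},\qquad A_2=\frac1{1-z}.$$

Since $\zeta=a^2z/r^2\le z$, the hypothesis of (10) holds at every zero of $\Phi_z$. At such a zero,

$$\Phi_{zz}\ge\tfrac12(A_1+A_2)^2-\tfrac12A_1^2+A_2^2>0 .$$

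So at fixed $r$ every critical point of $\Phi$ is a strict minimum. On the equator $\Phi<0$ except at $O$, where $\Phi=0$ and $\Phi_z=-\Omega<0$. Also $\Phi\to\infty$ as $z\to1$.

For each $r$ there is therefore exactly one zero with $z>0$, and $\Phi_z>0$ there. The set $V=0$ consists of $O$ and two regular analytic curves, the northern and southern *walls*. Rays move between them.

*A homoclinic loop.* Zero-energy orbits are geodesics of the Jacobi metric

$$d\ell^2=-V\left(dx^2+d\theta^2/F\right)=(G-T^2)\left(F\,dx^2+d\theta^2\right). \tag{15}$$

Let $\ell_0$ be the infimum of the lengths of curves from $O$ to the walls.

By (9), $\chi_0-\chi$ is nonincreasing in $r$. Since $G=G_0e^{\chi_0-\chi}$, we have $G(r,\theta)\ge G(r_*,\theta)$ for $r<r_*$. Similarly $G(r,\theta)\ge G(R,\theta)$ for $r>R$, with $R$ large. Project a curve radially onto the strip $r_*\le r\le R$, and stop it when it first meets a wall. By (15), this shortens any curve that leaves the strip.

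We use two standard local facts [15].

* Near $O$, the distance from $O$ is the generating function $S_u$ of $W^u$.
* Near a compact piece of regular wall, the distance $S_w$ to the wall is realized by the orbits that come to rest on it. It is smooth off the wall and satisfies $S_w=O(|V|^{3/2})$.

The part of the strip between small level curves of $S_u$ and $S_w$ is compact, and (15) is Riemannian there. Hence minimizers exist, lie in the strip, and form a compact set. Each meets the two level curves orthogonally, so it is an orbit in $W^u$ that comes to rest on a wall. By time reversal it then retraces its path to $O$.

Let $\gamma_+$ be a minimizer ending on the northern wall, chosen so that the coordinate $x_1$ of its end point is largest. Let $\gamma_-$ be its mirror image.

*Direction of the loops.* Put $X=x-x(r_*)$ and $y=\pi/2-\theta$. Every orbit of $W^u$ leaves $O$ radially, except those of the strong unstable curve. On that curve, reflection symmetry gives $X=C_2y^2+O(y^4)$ and $\dot y=\lambda_\theta y+O(y^3)$. Equation (7) becomes

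$$\ddot X=\lambda_r^2X-C_1y^2+O(y^4),\qquad C_1=\tfrac12P^2\Delta\,\chi_{rz}>0 .$$

Thus $C_2=-C_1/(4\lambda_\theta^2-\lambda_r^2)<0$, and this curve enters $r<r_*$. The loops stay in $r\ge r_*$, so they are not on it. Both loops therefore leave $O$, and return to it, along the outer radial direction.

*Crossing of $W^u$ and $W^s$.* At the end point of $\gamma_+$ we have $V_\theta\ne0$. Hence $p_\theta=0$ is a local section of the zero-energy flow, with coordinates $(x,p)$, $p=p_x$. Near $\gamma_+$, the manifold $W^u$ cuts it in a regular analytic arc $(x(\sigma),p(\sigma))$ through $(x_1,0)$. Let $S(\sigma)$ be the length of the corresponding orbit from $O$ to the section. Since $W^u$ is Lagrangian, $dS=p\,dx$, and $S(0)=\ell_0$.

Let this orbit reach the section at $\tau=0$, with $p\ne0$, and fix a small $\tau_0>0$. For $-\tau_0\le\tau\le0$, let $\mathcal L(\tau)$ be the length already travelled plus $S_w$. It is the length of a curve from $O$ to the wall, so $\mathcal L\ge\ell_0$.

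In the norm $|\mathbf p|^2=p_x^2+Fp_\theta^2$ we have $|\mathbf p|^2=|dS_w|^2=-V$. Therefore

$$\dot{\mathcal L}=|\mathbf p|^2+\langle\mathbf p,dS_w\rangle=\tfrac12|\mathbf p+dS_w|^2 .$$

The orbits with $\mathbf p=-dS_w$ are those with $p=0$ on the section. As the flow is a diffeomorphism, $|\mathbf p+dS_w|\ge{\rm const}\,|p|$ on $[-\tau_0,-\tau_0/2]$. At $\tau=0$ we have $-V=p^2$, so $S_w=O(|p|^3)$. Integrating, we obtain for small $\sigma$

$$S(\sigma)-\ell_0\ge C_3\,p(\sigma)^2,\qquad C_3>0 . \tag{16}$$

If $p\equiv0$, all these orbits are minimizers, and some end at $x>x_1$. This contradicts the choice of $\gamma_+$. Hence $p$ vanishes to a finite order $m$ at $\sigma=0$. By (16), $x-x_1$ vanishes to a finite order $l$, and $S-\ell_0$ vanishes to order $m+l$.

Inequality (16) requires $m+l$ to be even and at most $2m$. Regularity of the arc gives $\min(l,m)=1$. Thus $l=1$ and $m$ is odd. The arc is a graph $p=\varphi(x)$, where $\varphi$ changes sign at $x_1$. By time reversal, $W^s$ is the graph $p=-\varphi(x)$. So $W^u$ passes from one side of $W^s$ to the other along $\gamma_+$, and likewise along $\gamma_-$.

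*Passage near the circular orbit.* For $b$ near $b_*$, the equilibrium persists. Its energy $h$ satisfies $dh/db=F_0b+aP>0$, so $h>0$ for $b>b_*$. The rays still have $\mathcal H=0$.

Choose analytic coordinates $(u_1,u_2,v_1,v_2)$ in which the local unstable and stable manifolds are $v=0$ and $u=0$, and the reflection reverses $(u_2,v_2)$. With $(\lambda_1,\lambda_2)=(\lambda_r,\lambda_\theta)$, we can arrange that in a small box $|u_i|,|v_i|\le\delta$,

$$\begin{gathered}\dot u_i=\lambda_iu_i+O(\delta|u|),\qquad\dot v_i=-\lambda_iv_i+O(\delta|v|),\\ \mathcal H=h-\lambda_1u_1v_1-\lambda_2u_2v_2+O(\delta|u||v|).\end{gathered}\tag{17}$$

Here $|\cdot|$ is the maximum norm, and the positive $u_1$ and $v_1$ axes point radially outward. For small $\delta$, the loops meet the box only in their two tails. They leave through $u_1=\delta$ with $0<|u_2|<\delta$, and return through

$$\Sigma=\{v_1=\delta,\ |v_2|<\lambda_1\delta/(4\lambda_2),\ \mathcal H=0\}.$$

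On $\Sigma$, Eq. (17) gives

$$|h-\lambda_1\delta u_1|\le\tfrac12\lambda_1\delta|u| . \tag{18}$$

At $h=0$ it follows that $W^s$ cuts $\Sigma$ locally in the curve $u_2=0$.

For $h>0$ we have $u\ne0$, so every ray from $\Sigma$ leaves the box through $|u|=\delta$. It does so transversally, and the exit point depends continuously on the entry point.

Because $\lambda_2>\lambda_1$, the cone $|u_2|\ge|u_1|$ is forward invariant, and $u_2$ keeps its sign there. By (18), a ray entering outside the cone has $0<u_1\le2h/(\lambda_1\delta)$. Fix $\eta,\eta'>0$. For small $h>0$ we draw two conclusions.

1. A ray entering with $\pm u_2\ge\eta$ is in the cone and leaves through $u_2=\pm\delta$.
2. A ray leaving with $|u_2|<\delta$ was never in the cone, so it leaves through $u_1=+\delta$. It entered with $|u|=O(h)$ and stayed a long time, so it leaves with $|v|\le\eta'$.

Now take a path in $\Sigma$ from $u_2\le-\eta$ to $u_2\ge\eta$. Its exit points run from the bottom to the top of the square $|u|=\delta$ and avoid the left side. Hence:

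**(P)** *Every such path has a subpath whose exit points lie in $u_1=\delta$, $|v|\le\eta'$, and run from $u_2=-\delta$ to $u_2=\delta$.*

*Symbolic dynamics.* Choose small closed intervals $I_\pm$ around the values of $u_2$ at which $\gamma_\pm$ leave the box. They lie on opposite sides of $0$. Define

$$N_\pm=\{u_1=\delta,\ u_2\in I_\pm,\ |v|\le\eta',\ \mathcal H=0\}.$$

A path in $N_\pm$ *crosses* it if $u_2$ runs from one end of $I_\pm$ to the other.

At $b=b_*$, the flow along $\gamma_\pm$ sends the two end points with $v=0$ to opposite sides of $u_2=0$ in $\Sigma$, by the crossing proved above. By continuity, we can choose $\eta$ and $\eta'$ so that, for all $b$ near $b_*$, every crossing path is sent to a path to which (P) applies. We also take $\eta'$ so small that rays leaving with $u_1=\delta$, $u_2=0$ escape. This is possible because the outgoing equatorial ray at $b_*$ escapes.

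Fix $b$ slightly above $b_*$. Let $\Pi$ send a point of $N_+\cup N_-$ to its next exit from the box; this map is continuous and injective. By (P), every crossing path has two disjoint subpaths that $\Pi$ maps to crossings of $N_+$ and of $N_-$. Between these subpaths lies an escaping ray.

Iterating gives nested intervals, and so a ray for every one-sided sequence of signs. Compactness gives a ray for every two-sided sequence. The points whose whole orbits stay in $N_+\cup N_-$ form a compact invariant set. Since $N_+$ and $N_-$ are disjoint, this set maps continuously onto the full shift on two symbols.

*Absence of an integral.* Suppose $\mathcal K$ is a nonconstant analytic first integral on the connected level $\mathcal H=0$. Its level sets in $N_+$ are then finite unions of points and analytic arcs, of finite total length.

A smooth crossing path has $2^{k-1}$ disjoint subpaths that $\Pi^k$ maps to crossings of $N_+$. On one of them, $\mathcal K$ varies by $O(2^{-k})$. A Hausdorff limit of the images is a connected set that joins the ends of $N_+$ and lies in one level set of $\mathcal K$. That level set therefore contains a crossing arc. Applying $\Pi^k$ to this arc gives $2^{k-1}$ disjoint crossing arcs in the same level set, for every $k$. This contradicts its finite length. We have proved:

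**Result 2.** *Suppose $\lambda_\theta>\lambda_r$, for instance under (14). There is $\epsilon>0$ such that, for $b_*<b<b_*+\epsilon$, the fast rays have the following properties.*

1. *Every two-sided sequence of northern and southern excursions is followed by a ray that stays in a compact range of $r>r_+$.*
2. *The return map on these rays has topological entropy at least $\ln2$.*
3. *Every real-analytic first integral of (6) on $\mathcal H=0$ is constant.*

## V. Effects of Weyl corrections on the black hole shadow

An observer at $(r_o,\theta_o)$ labels rays by the screen coordinates $(-L/\sin\theta_o,\,p_\theta)$. The shadow is the set of screen points whose rays, traced backward, do not escape to infinity. By time reversal, the backward rays are also orbits of (6).

*Fine structure of the fast shadow.* Keep the assumption $\lambda_\theta>\lambda_r$ and take $\theta_o=\pi/2$. A vertical line on the screen has fixed $b$. At $b=b_*$, its central ray is the incoming equatorial ray, which lies in $W^s$.

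The line is transverse to $W^s$ unless the vertical Jacobi field $y$ tangent to $W^s$ vanishes at $r_o$. In the variable $d\tilde\tau=F_0\,d\tau$, this field obeys

$$\frac{d^2y}{d\tilde\tau^2}=-b^2\,\Phi_z(r,0)\,y .$$

As $r\to\infty$, the variable $\tilde\tau$ has a finite limit and the coefficient stays bounded. Thus $y$ has no zeros at large $r$.

For large $r_o$, a short segment of the line therefore reaches $\Sigma$ as a path on which $u_2$ changes sign. This persists for $b$ near $b_*$. Applying (P), with $\eta$ reduced if necessary, and then iterating $\Pi$, we find a trapped ray on the segment for each one-sided sequence of signs. Any two of them are separated by an escaping ray.

**Result 3.** *Suppose $\lambda_\theta>\lambda_r$. For an equatorial observer at any sufficiently large finite distance, every vertical line with $b$ slightly above $b_*$ meets the fast shadow in uncountably many connected components.*

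*Ordering of the two shadows.* We now allow any admissible $\alpha\neq0$, any $b$ and any inclination, and put the observer at infinity. Let $\mathcal S_+$, $\mathcal S_-$ and $\mathcal S_{\rm Kerr}$ be the fast, slow and uncoupled shadows. They are closed, since escape is open.

Let $K_o$ be the value of $K$ at the observer. Then $\mathcal S_{\rm Kerr}$ is the set where $P^2\ge\Delta K_o$ for all $r>r_+$. On this set $P(r_+)>0$, so $P^2/\Delta$ diverges both at the horizon and at infinity.

The quantity $Q=e^{\pm\chi}K$ replaces the Carter constant. From (6),

$$p_x^2=P^2-\Delta Q,\qquad\frac{d\ln Q}{d\tau}=\pm\chi_r\,\dot r . \tag{19}$$

By (9), $\bar\chi(r)=\int_r^\infty\min_\theta|\chi_r|\,dr'$ is positive. Before the first radial turning point, Eq. (19) gives $Q\ge K_oe^{\bar\chi}$ for fast rays and $Q\le K_oe^{-\bar\chi}$ for slow rays.

A point of $\mathcal S_{\rm Kerr}$ satisfies $P^2>\Delta K_oe^{-\bar\chi}$ for all $r>r_+$, and so do its neighbors. By (19), their slow rays never turn and are captured.

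For fast rays, suppose $P^2\le\Delta K_o$ somewhere, and let $r_t$ be the largest such radius. Then $K_o>0$, since $K_o=0$ would give $P=r^2+a^2\cos^2\theta_o>0$. At any critical point of $P^2/\Delta$ with $P>0$,

$$\left(\ln\frac{P^2}\Delta\right)''=\frac4P+\frac{2(M^2-a^2)}{\Delta^2}>0 .$$

So $P^2/\Delta$ increases for $r>r_t$, and $\partial_r\ln G=\partial_r\ln(P^2/\Delta)-\chi_r>0$ for $r\ge r_t$. The fast ray cannot reach $r_t$, because $Q>K_o$. By (7), it turns once and escapes.

Hence $\mathcal S_+$ lies in the set where $P^2>\Delta K_o$ for all $r>r_+$. This set is open and is contained in $\mathcal S_{\rm Kerr}$.

**Result 4.** *For every $0<a<M$, every inclination and every nonzero $\alpha$ in (5),*

$$\mathcal S_+\subset{\rm int}\,\mathcal S_{\rm Kerr},\qquad\mathcal S_{\rm Kerr}\subset{\rm int}\,\mathcal S_- .$$

The edges of the two shadows thus never cross or touch, even when the motion is chaotic.

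## VI. Summary

We have extended the equatorial analysis of [10] to rays in all directions, at finite coupling. For every nonzero subextremal spin, the prograde circular orbit of the fast polarization becomes vertically unstable near both critical couplings. Once the vertical exponent exceeds the radial one, for which (14) is sufficient, the nearby trapped rays are chaotic and have no analytic Carter constant. Distant equatorial observers then see a shadow with uncountably many components along certain lines. For all admissible nonzero couplings, the Kerr shadow strictly separates the two polarized shadows.

These results concern geometric optics for a test field in the model (1). The chaos is established for couplings comparable to the critical ones, far above the value induced by quantum electrodynamics for astrophysical black holes. We have not determined the exact threshold for chaos, the width of the chaotic range of $b$, or whether the slow polarization can be chaotic.
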